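\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rinv}{\mathcal{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Motion of thin objects in curved spacetimes: The generalized equivalence principle in codimension two and higher, and to all orders for strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-force theory has established a generalized equivalence principle: through second order in its mass, a small, spherical, nonspinning object in four dimensions follows a geodesic of a smooth effective metric that solves the vacuum Einstein equation. For strings and branes, the self-force has been treated only at linear order. Using matched asymptotic expansions, I construct a smooth, causal, vacuum effective metric at every perturbative order, in any spacetime dimension, for any object that is thin in at least two directions. In codimension two, which includes cosmic strings, I show that the principle holds to \emph{all} orders in the linear density. A thin Nambu-Goto string has constant tension and sweeps out an extremal surface of the effective metric. A thin string with arbitrary internal stress obeys Carter's test-string equations, and I give its effective stress-energy and worldsheet geometry in closed form. These equations are sufficient as well as necessary for the Einstein equation to be solvable near the string. In higher codimension, the same construction recovers the principle for compact objects and extends it to every dimension and to branes, up to terms at the order of finite-size effects.
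\end{abstract}

\tableofcontents

\section{Preamble and survey}

Let a loop of string oscillate in a curved spacetime. As long as we ignore its gravity, its dynamics is well understood. It carries a stress-energy $T^{AB}$ tangent to its worldsheet $W$, and conservation of that stress-energy amounts to Carter's equations~\cite{Carter},
\beq\label{test}
\D_AT^{AB}=0,\qquad T^{AB}K_{AB}{}^i=0,
\eeq
where $\D_A$ is the derivative along $W$ and $K_{AB}{}^i$ is the extrinsic curvature. The same equations govern a thin test object of any dimension. A particle has constant mass and follows a geodesic. A Nambu-Goto string, for which $T^{AB}=-\mu\gamma^{AB}$ with $\gamma_{AB}$ the induced metric, has constant tension $\mu$ and sweeps out an extremal surface.

What survives when the object's own gravity is restored? Its field diverges on $W$, so Eq.~\eqref{test} cannot simply be evaluated in the perturbed metric. For a compact object, the known answer is that the equation continues to hold, through second order, in a certain smooth vacuum metric. In this paper I show that this answer is not special to compact objects or to four dimensions, and that for strings there is no order at which it fails.

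\emph{Notation.} Spacetime has dimension $D$, and the Einstein equation is $G_{\mu\nu}=8\pi T_{\mu\nu}$. The worldsheet $W$ is a smooth timelike submanifold of dimension $N\geq1$ and codimension $d=D-N\geq2$. I call the object a \emph{string} whenever $d=2$. Indices $A,B$ are tangential, and $i,j,k$ are normal. $K_{AB}{}^i$ is the normal part of $\nabla_Ae_B$ for tangent vectors $e_A$. The physical metric is ${\sf g}$, and the vacuum background is $g$.

\subsection{Compact objects and the generalized equivalence principle}

The first-order self-force on a small mass was derived by Mino, Sasaki, and Tanaka and by Quinn and Wald~\cite{MST,QW}. Detweiler and Whiting recast their result as geodesic motion in a smooth vacuum metric~\cite{DW}. Pound extended that statement to second order for spherical, nonspinning objects~\cite{Pound15,Pound17}, and Gralla obtained a related second-order equation~\cite{Gralla12}. A recent derivation from distributional field equations is given in Ref.~\cite{MPU}.

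As Pound stresses~\cite{Pound15}, such a statement has content only because of the properties of the effective metric. It is a vacuum solution, it is causal on the worldline, and it differs from the physical metric by a self-field that can be written down locally. The last property makes it computable in a puncture scheme. I will insist on all three.

Harte's nonperturbative theory~\cite{Harte,HBF} gives test-body motion for material bodies, but the gravitational effective metric constructed in Ref.~\cite{Harte} is not a vacuum solution beyond linear order. Hintz has constructed spacetimes containing small black holes to all orders, and exactly~\cite{Hintz}. Self-forces due to linear fields in arbitrary dimensions are treated in Ref.~\cite{HTF}. All of these works concern objects that are small in every spatial direction. The extension to string-like objects is among the open directions listed in Ref.~\cite{Pound15}.

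\subsection{Strings, branes, and the trouble with line sources}

Gravitational backreaction controls the decay of cosmic string loops~\cite{QS,CFW,GBS}. At linear order in $\mu$, the divergent part of the self-force on a Nambu-Goto string cancels~\cite{CB,BuD}. For more general strings and branes it can be absorbed by renormalization~\cite{CarterWiggly,BCM}. For black branes, Camps and Emparan derived Eq.~\eqref{test} from the Einstein equation at test-body order~\cite{CE}.

Beyond linear order, line sources are not well defined as distributions~\cite{GT}, and the exact results seem at odds with the linear ones. The worldsheet of an exact conical singularity is totally geodesic, which is far stronger than extremal~\cite{Vickers,UHIM,BCL}. Near such a singularity the metric contains noninteger powers of the distance, and the Einstein equation forces the coefficient of the first such power to be tracefree~\cite{UHIM,DM}. That condition is the closest earlier result to my Result~2(a) below. It refers to the singular physical metric, however, and only to conical sources. To my knowledge, no smooth vacuum metric has been constructed in which a string moves as a test string at nonlinear order.

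\subsection{The principle in codimension two and higher}\label{results}

I work with the same kind of local expansion as Ref.~\cite{Pound15}: a series in a small parameter $\e$ and in the distance from $W$ that solves the vacuum equation term by term. Section~\ref{outer} defines these \emph{vacuum outer expansions}. All results are statements about such series, and I make no claim about their convergence.

\medskip\noindent\textbf{Result 1 (the effective metric).} \emph{For any $D$ and any $d\geq2$, every vacuum outer expansion, in any gauge, determines a smooth vacuum metric $\tilde g=g+\O(\e)$ that is causal on $W$. It also determines a set of multipole moments on $W$, of which the lowest is a tensor $T^{AB}$. Up to a gauge transformation, ${\sf g}$ is $\tilde g$ plus a self-field that is built locally and covariantly from $\tilde g$ and the moments and that vanishes with the moments.}

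\medskip
The construction involves one algebraic convention, which I call a \emph{scheme}, and which is the same for all objects and backgrounds. I refer to the moments other than $T^{AB}$ as \emph{higher moments}. They vanish for a \emph{thin} string, meaning one whose field diverges at most logarithmically at each order.

\medskip\noindent\textbf{Result 2 (strings, to all orders).} \emph{Let $d=2$, and let the string be thin.}
\begin{itemize}
\item[(a)] \emph{If $T^{AB}=-\mu\gamma^{AB}$, with $\mu$ nowhere zero at leading order, then $\mu$ is constant and $W$ is an extremal surface of $\tilde g$. This holds to all orders in $\e$ and in every scheme.}
\item[(b)] \emph{For arbitrary $T^{AB}$, there is an explicit, local, invertible redefinition $(\tilde g,T)\mapsto(\hat g,\hat T)$, with $\hat g$ again smooth, vacuum, and causal on $W$, such that $\hat T^{AB}$ satisfies Eq.~\eqref{test} in $\hat g$ to all orders in $\e$.}
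\item[(c)] \emph{Conversely, every smooth vacuum $\hat g$ and $\hat T^{AB}=\O(\e)$ that satisfy Eq.~\eqref{test} arise from a vacuum outer expansion of a thin string.}
\end{itemize}
\emph{If the string instead has higher moments of order $\e^s$, then (b) holds with errors $\O(\e^s)$.}

\medskip\noindent\textbf{Result 3 (compact objects and branes).} \emph{Let $d\geq3$, let $T^{AB}=\O(\e^{d-2})$, and let the higher moments be $\O(\e^{d-2+s})$. Then Eq.~\eqref{test} holds in $\tilde g$ with errors $\O(\e^{d-2+\min(s,2)})$. If $N=1$ and the mass is nonzero at order $\e^{d-2}$, then the acceleration in $\tilde g$ is $\O(\e^{\min(s,4)})$. Both statements hold in every scheme.}

\medskip
The principle of Ref.~\cite{Pound15} is the case $D=4$, $N=1$, $s=3$ of Result~3. My effective metric has the same three properties as the one used there, though I do not claim that the two coincide. Result~2 is the main advance.

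\subsection{Outline of this paper}

Section~\ref{outer} sets up the expansions, and Sec.~\ref{algorithm} establishes Result~1. In Sec.~\ref{motion} I derive a master equation of motion and deduce Results~3 and 2(a) from it. Section~\ref{tube} evaluates that equation in closed form for a general string, completing Result~2. The Appendix proves the facts about linearized gravity that I use.

\section{Matched asymptotic expansions near a worldsheet}\label{outer}

\subsection{The outer expansion in the buffer region}

Outside the object I write
\beq\label{exp}
{\sf g}=g+\sum_{n\geq1}\e^nh^n .
\eeq
I use coordinates $(\sigma^A,x^i)$ in which $W$ is $x^i=0$, with $g_{Ai}=0$ and $g_{ij}=\delta_{ij}$ on $W$. As in the self-consistent approximation~\cite{Pound15}, $W$ may depend on $\e$. The background then acquires a smooth $\e$ dependence in these coordinates, which can be included in the $h^n$.

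Let $r=|x|$ and $n^i=x^i/r$, and fix a unit of length. A field has \emph{degree} $j$ if its components are finite sums of terms
\beq\label{term}
c_{i_1\cdots i_l}(\sigma)\,r^j(\ln r)^q\,n^{\langle i_1}\cdots n^{i_l\rangle},
\eeq
where $c$ is smooth and the brackets denote the symmetric tracefree part. I call Eq.~\eqref{exp} a \emph{vacuum outer expansion} if each $h^n$ is a series of terms with integer degrees bounded below, and $G_{\mu\nu}[{\sf g}]=0$ term by term. No gauge condition is imposed.

The term~\eqref{term} is a polynomial in $x^i$ when $q=0$ and $j-l$ is even and nonnegative. This splits every field into a polynomial part and a nonpolynomial part. A field is \emph{smooth} if it has only a polynomial part. Like the regular field of Ref.~\cite{Pound15}, a smooth field is thus a Taylor series about $W$, and its field equation holds to all orders in $r$.

For $d\geq3$, $\e$ counts powers of the object's thickness. Matching to an inner expansion requires $h^n$ to have degree at least $-n$, and the density is $\O(\e^{d-2})$. For $d=2$ the density is dimensionless and independent of the thickness, and $\e$ counts powers of the density. Negative powers of $r$ then come with positive powers of the thickness. Neglecting them leads to my definition: a string is \emph{thin} if every $h^n$ has only terms of degree $j\geq0$.

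\subsection{Fermi frames and weights}\label{weights}

Let $\tilde g=g+\O(\e)$ be a smooth vacuum metric. From here on, $\gamma_{AB}$, $K_{AB}{}^i$, and $\D_A$ refer to $\tilde g$. Its Fermi coordinates $(\sigma^A,x^i)$ are defined by geodesics normal to $W$. They differ from the original coordinates by a smooth transformation fixing $W$, which preserves the form of the expansion and its lower bounds on the degree. I take components in the \emph{Fermi frame}
\beq
e_A=\partial_A-\omega_A{}^i{}_jx^j\partial_i,\qquad e_i=\partial_i ,
\eeq
where $\omega_A$ is the normal connection. The coefficients $c$ in Eq.~\eqref{term} are then tensors on $W$. By \emph{covariant} I mean built from such tensors using only $\gamma_{AB}$ and $\delta_{ij}$. Equivalently, a covariant expression is equivariant under the full group $H={\rm O}(1,N-1)\times{\rm O}(d)$, including reflections.

Assign \emph{weight} 1 to $K_{AB}{}^i$, weight 2 to the Riemann tensor of $\tilde g$, and weight 1 to each covariant derivative of these or of a coefficient $c$. By the Jacobi equation, the degree-$j$ term of $\tilde g$ is a universal covariant polynomial of weight $j$. In particular,
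\beq\label{Fermi}
\tilde g_{AB}=\gamma_{AB}-2K_{ABi}x^i+\O(r^2).
\eeq
Therefore, for any perturbation $\hh$,
\beq\label{LQ}
G[\tilde g+\hh]=L\hh+Q[\hh].
\eeq
Here $L$ is the linearized Einstein operator of the constant metric $\eta=\gamma\oplus\delta$, with all $\sigma$ derivatives omitted, and $Q$ is a universal covariant series. Since the Einstein tensor has two derivatives, dimensional analysis gives the following rule: \emph{a term of $Q$ with total weight $w$, containing pieces of $\hh$ of degrees $j_1,\ldots,j_n$, has degree}
\beq\label{count}
j_1+\cdots+j_n+w-2 .
\eeq
Every term has $n\geq1$, and those with $n=1$ have $w\geq1$.

\section{Algorithm for an $n$th-order approximation: effective metric and self-field}\label{algorithm}

The algorithm is modeled on those of Blanchet and Damour~\cite{BlD} and Pound~\cite{Pound15,Pound12b}. The difference is that I expand about the effective metric, which is determined along the way, instead of about the background. The self-field is then manifestly covariant with respect to $\tilde g$ at every order.

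\subsection{Seed solutions and free solutions}\label{seeds}

Fix a point of $W$ and consider fields on $\mathbb{R}^d\setminus\{0\}$. Write $\bar h=h-\frac12\eta\tr h$ and $\Delta=\partial^i\partial_i$. Let $\Phi$ be the standard solution of $\Delta\Phi=-\delta^d(x)$, so that $\Phi\propto r^{2-d}$ for $d\geq3$ and $\Phi=-\frac1{2\pi}\ln r$ for $d=2$. A symmetric tensor $J$ is \emph{conserved} if $\partial^iJ_{i\mu}=0$, and its \emph{flux} is $\oint J_{\mu i}n^ir^{d-1}d\Omega$. The Appendix proves three facts.

\begin{itemize}
\item[(L1)] The degree-$j$ solutions of $Lh=0$ form a direct sum $\F_j\oplus\G_j\oplus\M_j$ of $H$-invariant spaces. The \emph{free solutions} $\F_j$ are the polynomial ones. $\G_j$ consists of the fields $2\partial_{(\mu}\xi_{\nu)}$ in which $\xi$ has degree $j+1$ and no polynomial part; such a field determines its $\xi$. The space $\M_j$ of \emph{seed solutions} vanishes for $j>2-d$, and $\M_{2-d}$ consists of the monopoles
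\beq\label{monopole}
\bar h^{AB}=16\pi T^{AB}\Phi,\qquad\bar h^{i\mu}=0 .
\eeq
\item[(L2)] Every conserved polynomial $J$ equals $Lh$ for a polynomial $h$.
\item[(L3)] Let $d=2$. A conserved $J$ of degree $j-2$ equals $Lh$ for some $h$ of degree $j$ in each of these cases: $j\geq2$; $j=1$ and the flux vanishes; $j=0$ and $J$ is ${\rm O}(2)$ invariant.
\end{itemize}

The elements of $\M_j$ with $j<2-d$ are the higher moments. Tensor representations of $H$ are completely reducible, so every invariant subspace of the degree-$j$ tensors has an invariant complement. A \emph{scheme} is a choice of the spaces $\M_j$ for $j<2-d$, together with an invariant complement $\C_j$ of $\ker L$ for each $j$. Every symmetric tensor of degree $j$ then has unique components in
\beq
\F_j\oplus\G_j\oplus\M_j\oplus\C_j .
\eeq
Because $L$ is injective on $\C_j$, there is a covariant linear map $\Rinv$, from tensors of degree $j-2$ into $\C_j$, with $\Rinv Lc=c$ for $c\in\C_j$. In particular,
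\beq\label{kill}
J\in\operatorname{range}L\quad\text{and}\quad\Rinv J=0\qquad\Longrightarrow\qquad J=0 .
\eeq

\subsection{The effective metric}\label{split}

I now show the following. \emph{Given a vacuum outer expansion, there are a unique smooth vacuum metric $\tilde g=g+\O(\e)$ and a unique vector $\xi=\O(\e)$ such that}
\beq\label{normal}
e^{\Lie_\xi}{\sf g}=\tilde g+\hh,
\eeq
\emph{where, in the Fermi frame of $\tilde g$, $\xi$ has no polynomial part and the degree-$j$ part of $\hh$ lies in $\M_j\oplus\C_j$ for every $j$.}

Suppose everything has been determined below order $\e^n$. Since $\xi$ and $\hh$ are $\O(\e)$, their frame components at order $\e^n$ involve only the part of the frame that is already known. At that order, Eq.~\eqref{normal} says that $\hh^n$ equals $\Lie_{\xi_n}g-\tilde g^n$ plus known terms. I solve it by increasing degree, beginning with the lowest degree among those terms. At degree $j$, the equation and the vacuum condition on $\tilde g$ read
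\beq\label{step}
\hh^{n,j}_{\mu\nu}=A_{\mu\nu}+2\partial_{(\mu}\xi^{n,j+1}_{\nu)}-\tilde g^{n,j}_{\mu\nu},\qquad L\tilde g^{n,j}=J .
\eeq
Here $A$ and the polynomial $J$ depend only on earlier steps, and $\tilde g^{n,j}=0$ for $j<0$.

Truncate $\tilde g$ just before the term $\tilde g^{n,j}$. The Einstein tensor of the truncated metric vanishes at all earlier steps and equals $-J$ at this one, so the Bianchi identity makes $J$ conserved. By (L2), the second of Eqs.~\eqref{step} has a polynomial solution, unique up to an element of $\F_j$. That element is fixed by requiring the $\F_j$ component of $\hh^{n,j}$ to vanish. Requiring the $\G_j$ component to vanish then fixes $\xi^{n,j+1}$, by (L1). This completes the induction.

Several properties follow at once.

First, each step uses only linear algebra and finitely many derivatives along $W$. At each order in $\e$, any derivative of $\tilde g$ at a point $z\in W$ is therefore determined by finitely many derivatives, at $z$, of the coefficients in the expansion of ${\sf g}$. These can be computed as limits from points of $W$ in the chronological past of $z$. Hence \emph{$\tilde g$ is causal on $W$}.

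Second, uniqueness implies that $\tilde g={\sf g}$ if ${\sf g}$ is smooth. It also implies that $\tilde g$ transforms as a tensor under smooth gauge transformations that preserve $W$.

Third, if the string is thin, then inductively $A$ has degree $j\geq0$ and $\xi$ has degree at least 1, so that $\Lie_\xi$ never lowers the degree. Hence a thin string has no higher moments. In the same way, if each $h^n$ has degree at least $-n$, then so does each $\hh^n$.

\subsection{The self-field}\label{self}

Write $\hh=I+c$, where the seeds $I=\O(\e)$ lie in the spaces $\M_j$ and $c$ lies in the spaces $\C_j$. The left-hand side of Eq.~\eqref{normal} is a vacuum metric. Applying $\Rinv$ to Eq.~\eqref{LQ} therefore gives
\beq\label{recursion}
c=-\Rinv Q[I+c].
\eeq
Each term in $\Rinv Q$ either raises the order in $\e$ or raises the degree. Equation~\eqref{recursion} thus has exactly one solution, obtained by iteration, and I write the result as $\hh[\tilde g,I]$. Every term of it is a covariant polynomial containing at least one seed. By Eq.~\eqref{count}, a term of weight $w$ with seeds of degrees $j_1,\ldots,j_n$ has degree $j_1+\cdots+j_n+w$. This establishes Result~1.

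Equation~\eqref{recursion} plays the role of a relaxed Einstein equation, in that it defines $\hh[\tilde g,I]$ for \emph{any} smooth vacuum $\tilde g$ and \emph{any} seeds. For such unconstrained data, the error
\beq\label{E}
E\equiv G\big[\tilde g+\hh[\tilde g,I]\big]
\eeq
satisfies $\Rinv E=0$, but it need not vanish.

\subsection{Punctures}

In the gauge in which ${\sf g}$ was given, the regular and singular fields are
\beq
h^{\rm R}=\tilde g-g,\qquad h^{\rm S}=e^{-\Lie_\xi}\big(\tilde g+\hh[\tilde g,I]\big)-\tilde g .
\eeq
For a thin string in the Lorenz gauge, $\xi$ is itself a local functional of $g$, $\tilde g$, and $T^{AB}$. To see this, note that at order $\e^n$ and degree $j-1$ the gauge condition expresses $\Delta\xi^{n,j+1}$ in terms of those fields and earlier terms in $\xi$. Harmonic functions of degree at least 1 are polynomials, so this equation has at most one solution without a polynomial part. Truncations of $h^{\rm S}$ can therefore be used as punctures, just as for a compact object.

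\section{Equations of motion from covariance}\label{motion}

\subsection{The master equation}

For unconstrained data, define $f_\mu$ to be the coefficient of $r^0(\ln r)^0$ in
\beq\label{f}
-\frac1{8\pi}\oint E_{\mu i}n^ir^{d-1}d\Omega .
\eeq
This is a universal covariant series in the moments and in the geometry of $\tilde g$ on $W$. For any vacuum outer expansion we have $E=0$, and hence $f_\mu=0$.

Consider the part of $\hh$ that is linear in $T^{AB}$, and let $E^{\rm lin}$ be the corresponding part of $E$. The former is the monopole~\eqref{monopole} plus terms of degree at least $3-d$. Truncate it at a high degree and regard it as a distribution. In its linearized Einstein tensor, a delta function arises only from $L$ acting on the monopole, and all other terms have degree at least $1-d$ and are locally integrable. That tensor is therefore $8\pi T^{\mu\nu}\delta^d(x)+E_{\rm lin}^{\mu\nu}$.

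Since $\tilde g$ is vacuum, this sum is divergence free. The divergence of the first term is $8\pi(\D_BT^{BA},T^{AB}K_{AB}{}^i)\,\delta^d(x)$. The divergence of the second vanishes for $r>0$, so it equals $\delta^d(x)$ times the limiting flux through a small sphere. Thus the term in $f^\mu$ that is linear in $T^{AB}$ is precisely the test-body expression.

The flux~\eqref{f} selects terms of degree $1-d$. By Eq.~\eqref{count}, a term containing $n$ monopoles and no other seed has $n(2-d)+w-2=1-d$. We arrive at the \emph{master equation}
\beq\label{master}
0=f^\mu=\big(\D_BT^{BA},\,T^{AB}K_{AB}{}^i\big)+\sum_{n\geq2}f^\mu_{(n)}+f^\mu_{\rm higher}.
\eeq
Every term in $f_{\rm higher}$ contains a higher moment, and $f_{(n)}$ is a covariant polynomial with $n$ factors of $T^{AB}$ and weight
\beq\label{w}
w=1+(n-1)(d-2).
\eeq

I now restrict these terms by symmetry and dimension. Such arguments are familiar from effective field theory~\cite{GalleyHu}. What justifies them here is that Sec.~\ref{algorithm} has shown $f^\mu$ to be local and covariant in a smooth vacuum metric.

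\subsection{Compact objects and branes}

Let $d\geq3$, and adopt the hypotheses of Result~3. Then $f_{\rm higher}=\O(\e^{d-2+s})$, and Eq.~\eqref{w} gives $f_{(n)}=\O(\e^{d-2+w-1})$, with $w\geq2$.

For each of $T^{AB}$, $K_{AB}{}^i$, the Riemann tensor, and their derivatives, the number of indices has the same parity as the weight. The element $-1\in H$ therefore multiplies a monomial of weight $w$ by $(-1)^w$. Since it reverses the vector $f^\mu$, only odd $w$ can occur. Hence $w\geq3$, which proves the first statement of Result~3. For $d=3$ the error is of relative order $\e^2$ when $s\geq2$, so the statement includes the full first-order self-force.

Now let $N=1$, so that $T^{AB}=mu^Au^B$ and the extrinsic curvature reduces to the acceleration $a^i$. A term of weight 3 that contains neither $a^i$ nor $\dot m$, nor any derivative of them, is a power of $m$ times a scalar or vector linear in $\tilde\nabla_\lambda\tilde R_{\mu\nu\rho\sigma}$. It must be formed by contraction with $\tilde g^{\mu\nu}$ and $u^\mu$. Any contraction with $\tilde g^{\mu\nu}$ vanishes, by the vacuum equation and the Bianchi identity. Otherwise at least three indices of the Riemann tensor are contracted with $u^\mu$, which also gives zero.

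Dividing Eq.~\eqref{master} by $m$, we find that $y=(\dot m/m,a^i)$ satisfies
\beq
y=\e^2\times(\text{terms containing $y$ or its derivatives})+\O(\e^{\min(s,4)}).
\eeq
Iteration gives $y=\O(\e^{\min(s,4)})$, completing Result~3.

For $D=4$, the space $\M_{-l-1}$ holds the usual mass and current $l$-pole moments, which are $\O(\e^{l+1})$. An object with no dipole moments through order $\e^3$ and no leading-order quadrupole has $s=3$. This is the object considered in Ref.~\cite{Pound15}, and we recover its geodesic motion through second order.

\subsection{Nambu-Goto strings}

For $d=2$, Eq.~\eqref{w} gives $w=1$ \emph{for every} $n$. No matter how high the order, the master equation of a thin string is linear in $\D_CT^{AB}$ and $K_{AB}{}^i$, with coefficients that are power series in $T^{AB}$.

If $T^{AB}=-\mu\gamma^{AB}$, the only covariant vectors of weight 1 are multiples of $\partial_A\mu$ and $\gamma^{AB}K_{AB}{}^i$. Equation~\eqref{master} becomes
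\beq
\alpha(\mu)\,\partial_A\mu=0,\qquad\mu\,\beta(\mu)\,\gamma^{AB}K_{AB}{}^i=0,
\eeq
where $\alpha$ and $\beta$ are power series with constant term 1. They may depend on the scheme, but they are always invertible. Therefore
\beq\label{NG}
\partial_A\mu=0,\qquad\gamma^{AB}K_{AB}{}^i=0
\eeq
to all orders, which is Result~2(a).

\subsection{Sufficiency of the master equation}\label{sufficiency}

Could the Einstein equation impose further conditions on a thin string? To answer this, take an arbitrary smooth vacuum $\tilde g$ and an arbitrary $T^{AB}=\O(\e)$, with no higher moments. Let $E_w$ be the part of $E$ with weight $w$, which has degree $w-2$. The Bianchi identity for $\tilde g+\hh$ has the form
\beq\label{Bianchi}
\partial^i(E_w)_{i\mu}=(\text{terms linear in $E_w$ with a factor of $T$})+(\text{terms linear in $E_{w'}$, $w'<w$}).
\eeq

The tensor $E_0$ is built from $T^{AB}$ alone, so it is ${\rm O}(2)$ invariant. By Eq.~\eqref{Bianchi}, its term of lowest order in $T$ is conserved. That term lies in the range of $L$ by (L3), and it therefore vanishes by Eq.~\eqref{kill}. Hence $E_0=0$ identically.

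Next, (L3) and Eq.~\eqref{kill} show that a tensor of degree $-1$ is determined linearly by three things: its divergence, its image under $\Rinv$, and the constant term in its flux. For $E_1$ these are the right-hand side of Eq.~\eqref{Bianchi}, zero, and $-8\pi f$. Iterating in powers of $T$, we obtain
\beq\label{E1}
E_1=\Lambda(T)f,
\eeq
where $\Lambda(T)$ is a power series of linear maps that act pointwise on $W$.

Finally, suppose $f=0$, so that $E_0=E_1=0$. If $E\neq0$, take the smallest $w\geq2$ for which $E_w\neq0$, and take the term of $E_w$ of lowest order in $\e$. It is conserved by Eq.~\eqref{Bianchi}, so it vanishes by (L3) and Eq.~\eqref{kill}, a contradiction. \emph{For a thin string, the master equation is equivalent to the full Einstein equation for $\tilde g+\hh$.}

\section{Strings with arbitrary stress: equations of motion from a worldtube}\label{tube}

For a general $T^{AB}$, covariance allows terms such as $T^{AC}T_C{}^BK_{AB}{}^i$ at every order. To sum them, I use the constraint equations on a tube around the string. The use of a tube to define a source goes back to Israel~\cite{Israel77} (see also Ref.~\cite{BY}), and its constraints were used to derive test-brane equations in Ref.~\cite{CE}. Throughout this section the data $(\tilde g,T)$ are unconstrained, the metric is $\tilde g+\hh[\tilde g,T]$, and I expand in weight while keeping all powers of $T$.

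\subsection{Weight zero: the effective stress-energy}

At each point of $W$, the weight-zero part of the metric defines a $\sigma$-independent metric, which is vacuum because $E_0=0$. It is invariant under ${\rm O}(2)$ and under $\sigma^A\to-\sigma^A$, since $T^{AB}$ is. It can therefore be written
\beq
\Gamma_{AB}(\rho)\,d\sigma^Ad\sigma^B+d\rho^2+\varrho(\rho)^2d\theta^2,
\eeq
where the proper distance $\rho$ and the circumferential radius $\varrho$ both have degree 1 and equal $r[1+\O(T)]$.

Define the matrix $u=\frac12\Gamma^{-1}\partial_\rho\Gamma$, and let $\chi=\partial_\rho\ln\varrho$ and $V=\varrho\sqrt{|\det\Gamma|}$. The vacuum equations give $\partial_\rho(Vu)=\partial_\rho(V\chi)=0$ and $(\tr u+\chi)^2=\tr u^2+\chi^2$. Thus $\partial_\rho V=V(\tr u+\chi)$ is constant, and since $V$ has degree 1, $V\propto\rho$. We obtain the Kasner (or Levi-Civita) solution
\beq\label{Kasner}
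u=\frac P\rho,\qquad\chi=\frac p\rho,\qquad\tr P+p=1,\qquad\tr P^2+p^2=1,
\eeq
with a $\rho$-independent matrix $P=\O(T)$.

Now choose a constant length $\ell$. Let the tube be the hypersurface $r=r_*(\sigma)$ on which $\varrho=\ell$; here $r_*$ is a power series in $T$ that begins with $\ell$. Evaluating on the tube, I define
\beq\label{That}
\hat\gamma_{AB}=\Gamma_{AB},\qquad b=\frac\ell\rho,\qquad S\equiv1+4\hat T=b\,(1-P).
\eeq
In the last equation $\hat T$ denotes the matrix $\hat T^A{}_B$, whose indices are moved with $\hat\gamma_{AB}$. It is the Brown-York tensor integrated around the tube, minus its flat-space value.

To compare $\hat T$ with $T$, let $\tau=\tr T/N$. The monopole~\eqref{monopole} is $h_{AB}=-8(T_{AB}-\tau\gamma_{AB})\ln r$, $h_{ij}=8\tau\delta_{ij}\ln r$. At linear order, then,
\beq
P=-4(T-\tau),\qquad\varrho=r(1+4\tau\ln r),\qquad\rho=r(1+4\tau\ln r-4\tau),\qquad b=1+4\tau .
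\eeq
Hence $\hat\gamma=\gamma+\O(T)$ and $\hat T=T+\O(T^2)$.

Conversely, substituting $P=1-S/b$ into Eq.~\eqref{Kasner} gives
\beq
N(N-1)b^2-2Nb\tr S+(\tr S)^2+\tr S^2=0 .
\eeq
The relevant root has $b=1$ at $S=1$. In four dimensions it is $b=\tr S-\sqrt{\det S}$. The leading singular part of the metric is therefore known in closed form in terms of $\hat\gamma$ and $\hat T$.

\subsection{Weight one: the constraints}

Let $q_{ab}$ and $k_{ab}$ be the tube's induced metric and extrinsic curvature, with coordinates $(\sigma^A,\theta)$, and let the index $\perp$ denote its outward unit normal. The Gauss-Codazzi identities are
\beq\label{GC}
E_{\perp b}={}^q\nabla_a\big(k^a{}_b-\delta^a_b\,k\big),\qquad2E_{\perp\perp}=k^2-k_{ab}k^{ab}-R[q].
\eeq
I evaluate their weight-one parts at a point of $W$, using normal coordinates $\sigma^A$ and a normal frame that is parallel along geodesics from that point.

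Any weight-one term in $q_{ab}$ or $k_{ab}$ is linear in $\D_CT^{AB}$ or in $K_{AB}{}^i$. The former tensor has an odd number of tangential indices, so it can enter only the $A\theta$ components. But its contribution is ${\rm O}(2)$ invariant, so the reflection $\theta\to-\theta$ excludes it from those too. The latter tensor has an even number of tangential indices. It therefore enters only the $AB$ and $\theta\theta$ components, and it does so through $K_{ABi}n^i$.

Through weight one, then, $q_{ab}$ and $k_{ab}$ are block diagonal. I continue to write $\Gamma_{AB}=q_{AB}$, $u^A{}_B=k^A{}_B$, and $\chi=k^\theta{}_\theta$. Their weight-zero values are
\beq\label{zero}
q=\hat\gamma\oplus\ell^2d\theta^2,\qquad u=\frac{bP}\ell,\qquad\chi=\frac{bp}\ell,\qquad k=\frac b\ell .
\eeq
Let a prime denote $\ell^{-1}\partial_\theta$, and define $v=\frac12\Gamma^{-1}\Gamma'$. The quantities $u'$, $\chi'$, and $v$ begin at weight one, and from now on these symbols denote their weight-one parts. They are linear in $t^i\equiv\partial_\theta n^i$, so $v''=-v/\ell^2$.

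In the tangential component of Eq.~\eqref{GC}, only $\sigma$ derivatives of the weight-zero fields contribute. Since $q_{\theta\theta}=\ell^2$ is constant and $u-k=-S/\ell$,
\beq\label{tangential}
E_{\perp B}=-\frac4\ell\,\hat\D_A\hat T^A{}_B,
\eeq
where $\hat\D_A$ is compatible with $\hat\gamma_{AB}$. This is the reason for fixing the tube's circumference.

The $\theta$ component is
\beq\label{theta}
\frac1\ell E_{\perp\theta}=-\tr u'-\tr(uv)+\chi\tr v
=-\tr u'+\frac1\ell\big[\tr(Sv)-b\tr P\,\tr v\big],
\eeq
where I have used Eq.~\eqref{zero} and $p=1-\tr P$. In the Gauss equation, $R[q]=-2\tr v'$ at weight one. Differentiating that equation with respect to $\theta$ gives
\beq\label{Gauss}
\partial_\theta E_{\perp\perp}=\ell\big[k\tr u'-\tr(uu')+\chi'\tr u+\tr v''\big]
=\tr(Su')+b\chi'\tr P-\frac{\tr v}\ell .
\eeq
The sum of Eqs.~\eqref{theta} and \eqref{Gauss} is
\beq\label{sum}
\partial_\theta E_{\perp\perp}+\frac1\ell E_{\perp\theta}=4\tr\Big[\hat T\Big(u'+\frac v\ell\Big)\Big]+b\tr P\,\Big(\chi'-\frac{\tr v}\ell\Big).
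\eeq
The last term is also a contraction with $\hat T$. Equation~\eqref{Kasner} implies $\tr P^2=(1+p)\tr P$, and so
\beq
4\tr(\hat TP)=(b-1)\tr P-b\tr P^2=-(1+bp)\tr P .
\eeq
The right-hand side of Eq.~\eqref{sum} therefore equals $4\tr(\hat TX)$, where
\beq\label{X}
X=u'+\frac v\ell-\frac{bP}{1+bp}\Big(\chi'-\frac{\tr v}\ell\Big).
\eeq
Since $X$ is linear in $t^i$, I can define a tensor $\hat K_{ABi}$ on $W$ by
\beq\label{Khat}
\hat K_{ABi}\,t^i=-\frac\ell2\,\hat\gamma_{C(A}X^C{}_{B)} .
\eeq
Equation~\eqref{sum} becomes
\beq\label{normaleq}
\partial_\theta E_{\perp\perp}+\frac1\ell E_{\perp\theta}=-\frac8\ell\,\hat T^{AB}\hat K_{ABi}\,t^i .
\eeq
When $T=0$, Eq.~\eqref{Fermi} gives $u'=v/\ell=-K_it^i/\ell$, with $K_i$ the matrix $K^A{}_{Bi}$. Hence $\hat K=K+\O(T)$.

Both parts of Eq.~\eqref{X} have a geometric meaning. For a function $\phi(r)\cos\theta$ in the plane, the average of the gradient around a circle has the single component $\frac12(\partial_r\phi+\phi/r)$. The first two terms in $X$ apply this average to $\Gamma_{AB}$, much as in the angle-averaged form of the first-order self-force~\cite{QW,Gralla11}.

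The third term makes $X$ insensitive to the centering of the tube. Displace the tube radially by a weight-one amount $\zeta(\theta)$, with $\zeta''=-\zeta/\ell^2$. From Eq.~\eqref{Kasner}, $\delta v=\zeta'u$, $\delta u=-\zeta bu/\ell$, and $\delta\chi=-\zeta b\chi/\ell-\zeta''$. It follows that
\beq
\delta\Big(u'+\frac v\ell\Big)=\frac{(1-b)\zeta'}{\ell^2}\,bP,\qquad
\delta\Big(\chi'-\frac{\tr v}\ell\Big)=\frac{(1-b)\zeta'}{\ell^2}\,(1+bp),
\eeq
and so $\delta X=0$. This invariance was not used in deriving Eq.~\eqref{X}, and it checks the coefficient of the third term to all orders in $T$.

\subsection{Test-string motion in a vacuum metric}

It remains to realize $\hat\gamma$ and $\hat K$ in a smooth vacuum metric. In the Fermi frame of $\tilde g$, let the terms of degree 0 and 1 in $\hat g-\tilde g$ have only the components
\beq
(\hat g-\tilde g)_{AB}=(\hat\gamma-\gamma)_{AB}-2(\hat K-K)_{ABi}\,x^i .
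\eeq
At each degree $j\geq2$, impose the vacuum equation and require $\hat g-\tilde g$ to have no component in $\F_j$. By the Bianchi identity and (L2), this determines a unique smooth $\hat g$, exactly as in Sec.~\ref{split}.

The metric $\hat g$ is a local covariant functional of $(\tilde g,T)$ and equals $\tilde g$ when $T=0$. It is therefore causal on $W$, and the corresponding singular field ${\sf g}-\hat g$ is local whenever ${\sf g}-\tilde g$ is. The vectors $e_i$ are still orthonormal and normal to $W$ in $\hat g$. So $\hat\gamma_{AB}$ and $\hat K_{ABi}$ are the induced metric and extrinsic curvature of $W$ in $\hat g$.

The map $(\tilde g,T)\mapsto(\hat g,\hat T)$ is invertible order by order, and its inverse is local. Suppose the image of a trial pair agrees with a prescribed $(\hat g,\hat T)$ below order $\e^n$. Because $\hat T=T+\O(T^2)$, the discrepancy in $\hat T$ at order $\e^n$ is removed by adding it to $T$. The remaining discrepancy in $\hat g$ is the leading difference between two vacuum metrics, so it solves the linearized vacuum equation. Because $\hat g=\tilde g+\O(T)$, it is removed by adding it to $\tilde g$. The higher orders of $\tilde g$ can then be adjusted, using (L2), to keep it vacuum. Both corrections at order $\e^n$ are forced, so the inverse is unique.

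Now let $\hat f=(\hat\D_A\hat T^A{}_B,\,\hat T^{AB}\hat K_{ABi})$. Equations~\eqref{tangential} and \eqref{normaleq} express $\hat f$ linearly in terms of $E_1$. With Eq.~\eqref{E1}, this gives
\beq\label{equiv}
\hat f=\mathcal A(T)f,
\eeq
where $\mathcal A$ is a matrix of power series in $T$. The parts of $\hat f$ and $f$ that are linear in $T$ are equal, and for unconstrained data they take arbitrary values. Hence $\mathcal A(0)=1$, and $\mathcal A$ is invertible. Combining this with Sec.~\ref{sufficiency}, we have
\beq\label{main}
G\big[\tilde g+\hh[\tilde g,T]\big]=0\quad\Longleftrightarrow\quad
\hat\D_A\hat T^{AB}=0\ \text{ and }\ \hat T^{AB}\hat K_{AB}{}^i=0
\eeq
to all orders in $\e$.

Read from left to right, Eq.~\eqref{main} is Result~2(b). For Result~2(c), invert the map to find $(\tilde g,T)$ and set ${\sf g}=\tilde g+\hh[\tilde g,T]$. This expansion is thin, it is vacuum by Eq.~\eqref{main}, and by uniqueness its effective data are $(\tilde g,T)$. Finally, if higher moments of order $\e^s$ are present, then Eq.~\eqref{master} says that the monopole part of $f$ is $\O(\e^s)$, and Eq.~\eqref{equiv} gives $\hat f=\O(\e^s)$. This completes Result~2.

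In terms of the background, with $\hat h^{\rm R}=\hat g-g$, the equation of motion is
\beq\label{background}
\hat T^{AB}\,\Pi^\mu{}_\nu\Big[e_A^\alpha\nabla_\alpha e_B^\nu+\tfrac12\hat g^{\nu\lambda}\big(2\nabla_\alpha\hat h^{\rm R}_{\beta\lambda}-\nabla_\lambda\hat h^{\rm R}_{\alpha\beta}\big)e_A^\alpha e_B^\beta\Big]=0 .
\eeq
Here $\nabla$ and the normal projector $\Pi$ belong to $g$, and $\hat g^{\nu\lambda}$ is the inverse of $\hat g$. The background projector may be used because the equation only asserts that a certain vector is tangent to $W$. For a Nambu-Goto string, $\hat T^{AB}$ can be replaced with the inverse of $g_{AB}+\hat h^{\rm R}_{AB}$. The linear terms then have the form of the known first-order force, Eq.~(3.6) of Ref.~\cite{CFW}, evaluated on the regular field. The remaining terms give the self-force at every higher order.

\subsection{Dependence on the tube}

The length $\ell$ is arbitrary. Changing it leaves the physical metric alone and moves smooth local terms between the singular and regular fields. From Eq.~\eqref{Kasner}, $\Gamma\propto\rho^{2P}$ and $\varrho\propto\rho^p$. Under $\ell\to\lambda\ell$, the matrix $P$ is therefore unchanged, while
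\beq\label{flow}
\hat\gamma\to\hat\gamma\,\lambda^{2P/p},\qquad1+4\hat T\to\lambda^{-(\tr P)/p}\,(1+4\hat T).
\eeq
Sources of codimension two are known to run classically~\cite{CarterWiggly,GW}. Equation~\eqref{flow} gives the gravitational running to all orders in the density, and Eq.~\eqref{main} holds at every scale.

For a Nambu-Goto string, covariance makes $P$ a multiple of the identity. Equation~\eqref{Kasner} and $P=\O(T)$ then force $P=0$. The weight-zero metric is a cone with $b=1-4\hat\mu$, where $\hat T^{AB}=-\hat\mu\hat\gamma^{AB}$, and its deficit angle is exactly $8\pi\hat\mu$. Neither $\hat\mu$ nor $\hat\gamma$ runs, which extends the linear nonrenormalization of Refs.~\cite{CB,BuD} to all orders.

The extrinsic curvature does run. With $P=0$, the equation $R_{AB}=0$ at weight one says that the correction to $\Gamma_{AB}$ is harmonic on the cone. Of the two solutions $\rho^{\pm1/b}n^i$, only the first has degree 1 when expanded in $\hat\mu$. Fixing its coefficient with Eq.~\eqref{Khat}, we find
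\beq\label{cone}
\Gamma_{AB}=\hat\gamma_{AB}-2\ell\,(\varrho/\ell)^{1/b}\hat K_{ABi}n^i+\cdots,\qquad
\hat K_{ABi}\propto\ell^{\,4\hat\mu/(1-4\hat\mu)} .
\eeq
The exponent $1/b$ is the one known from exact conical solutions~\cite{UHIM,DM}. Equation~\eqref{cone} shows how the two pictures described in the introduction fit together. At every finite $\ell$ the worldsheet is extremal in $\hat g$. If $\hat\mu>0$ and one sends $\ell$ to zero after summing the logarithms, the tracefree part of $\hat K$ also disappears, and the worldsheet appears totally geodesic.

\section{Conclusion}

\subsection{Summary}

I have constructed a smooth, causal, vacuum effective metric outside any object of codimension at least two, at every perturbative order and in every dimension. Because the self-field is covariant with respect to that metric, the equation of motion takes the local form~\eqref{master}, whose nonlinear terms have the weights~\eqref{w}.

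For compact objects and branes those weights grow with the order, and the argument gives test-body motion up to the errors stated in Result~3. For strings they do not grow. The entire nonlinear self-interaction of a thin string is then captured by Carter's equations in the effective metric, and the Einstein equation imposes no other condition near the string.

\subsection{Future directions}

The results are local and perturbative, and they assume a smooth timelike worldsheet. They do not apply at kinks or cusps, where the buffer region shrinks away.

For a string with internal structure, Eq.~\eqref{main} must be closed by an equation of state, which has to come from matching to a model of the core. Equation~\eqref{flow} then carries it from the core to any convenient scale. It would also be useful to put the terms $f_{\rm higher}$ into test-body form, so as to include the spin and bending moments of strings and branes. Finally, Eq.~\eqref{recursion} could be iterated explicitly to produce the punctures needed for a second-order evolution of a cosmic string loop.

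\appendix
\section{The transverse linearized Einstein equation}

Here I prove (L1)--(L3). All fields live on $\mathbb{R}^d\setminus\{0\}$, and $\partial_A=0$. With $Z_\mu=\partial^i\bar h_{i\mu}$,
\beq\label{L}
-2(Lh)_{\mu\nu}=\Delta\bar h_{\mu\nu}-2\partial_{(\mu}Z_{\nu)}+\eta_{\mu\nu}\partial^iZ_i .
\eeq
For a polynomial $\psi$ and a spherical harmonic $Y_l$,
\beq
\Delta\big[r^j\psi(\ln r)Y_l\big]=r^{j-2}Y_l\,\big[(\partial+j-l)(\partial+j+l+d-2)\psi\big](\ln r),
\eeq
where $\partial$ differentiates $\psi$. A nonzero differential operator with constant coefficients is surjective on polynomials. Hence $\Delta$ maps the fields of degree $j$ onto those of degree $j-2$. The same formula shows that it maps polynomials in $x^i$ onto polynomials. Its kernel is spanned by the harmonic polynomials, the decaying harmonics $r^{2-d-l}Y_l$, and, for $d=2$, $\ln r$.

\subsection{Homogeneous solutions}

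If $h_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}$, then $2\partial_i\partial_k\xi_\mu=\partial_ih_{k\mu}+\partial_kh_{i\mu}-\partial_\mu h_{ik}$. Since $\mathbb{R}^d\setminus\{0\}$ is connected, $h$ can be a polynomial only if $\xi$ is. Hence $\F_j\cap\G_j=0$, and an element of $\G_j$ determines its $\xi$.

Given any degree-$j$ solution of $Lh=0$, solve $\Delta\xi_\mu=-Z_\mu$ and add $2\partial_{(\mu}\xi_{\nu)}$ to $h$. The added field lies in $\F_j\oplus\G_j$. The result has $Z=0$ and is harmonic. If $j>2-d$, it is a polynomial. If $j=2-d$, it is $\bar h_{\mu\nu}=c_{\mu\nu}\Phi$, plus a constant when $d=2$, and $Z=0$ forces $c_{i\mu}=0$. This is the monopole~\eqref{monopole}.

A nonzero monopole does not lie in $\F_{2-d}\oplus\G_{2-d}$. If it did, the equality would also hold in the sense of distributions, because differentiating a vector of degree $3-d$ produces no delta function. Applying $L$ would then give $8\pi T^{AB}\delta^d(x)=0$.

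For $j<2-d$, take $\M_j$ to be any invariant complement of $\G_j$ in $\ker L$. By the argument above, its elements are gauge equivalent to decaying harmonics, which are the usual multipole fields. This proves (L1).

\subsection{Inhomogeneous solutions}

Let $J$ be conserved, and solve $\Delta\bar h=-2J$. Then $Z_\mu$ is harmonic. If we can find a harmonic symmetric tensor $\bar y_{\mu\nu}$ with $\partial^i\bar y_{i\mu}=Z_\mu$, then Eq.~\eqref{L} gives $L(h-y)=J$.

Such a $\bar y$ exists whenever $Z_\mu$ is a polynomial. Indeed, a harmonic polynomial $\phi$ has a harmonic antiderivative in any one variable, say $x^1$. The Laplacian of $\int_0^{x^1}\phi\,dx^1$ is a polynomial in the remaining variables, and since $d\geq2$ it can be canceled by subtracting a polynomial in those variables. Now take $\bar y_{1A}=\bar y_{A1}$ to be a harmonic $x^1$-antiderivative of $Z_A$, take each diagonal component $\bar y_{ii}$ to be a harmonic $x^i$-antiderivative of $Z_i$, and set the other components to zero. If $J$ is a polynomial, then $\bar h$ and $Z$ can be chosen polynomial. This proves (L2).

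Now let $d=2$, and let $h$ have degree $j$. If $j\geq2$, then $Z_\mu$ is harmonic of positive degree and hence is a polynomial.

If $j=1$, then $Z_\mu=\alpha_\mu+\beta_\mu\ln r$. The vector
\beq
\partial_kZ_\mu-\Delta\bar h_{k\mu}=\partial^i\big(\partial_k\bar h_{i\mu}-\partial_i\bar h_{k\mu}\big)
\eeq
is the divergence of an antisymmetric tensor, so its flux through a circle is zero. Therefore $2\pi\beta_\mu$ is $-2$ times the flux of $J$. If that flux vanishes, $Z_\mu$ is a polynomial.

If $j=0$ and $J$ is ${\rm O}(2)$ invariant, average $\bar h$ over ${\rm O}(2)$. Then $Z_\mu$ is invariant, harmonic, and of degree $-1$, which implies $Z_A=0$ and $Z_i=\alpha\,\partial_i\ln r$. We can take $\bar y_{ij}=\alpha\delta_{ij}\ln r$, with all other components zero. This proves (L3).

\end{document}
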